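\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=620pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\mnd}[1]{\mathsf{#1}}
\newcommand{\wt}[1]{\lvert #1\rvert}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Beh}{\mathsf{Beh}}
\newcommand{\reflect}{\mathsf{reflect}}
\newcommand{\reify}{\mathsf{reify}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}

\begin{document}
\title[Hypernormalisation via cones]{Hypernormalisation and the convex
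  monoidal structure, via cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Garner showed that the monad of finitely supported probability
  distributions is linear exponential for a \emph{convex monoidal
    structure} on the category of sets, and that Jacobs'
  \emph{hypernormalisation} is a formal consequence of this. We give a
  short, self-contained proof. Sets are equivalent to sets whose
  elements carry a rescalable weight. Across this equivalence, the
  convex tensor becomes the cartesian product with weights added, and
  the theorem becomes the fact that a finite product of modules is also
  their coproduct. No coherence calculation is needed; the
  tricocycloid equations on which the original proof rests come out as
  a corollary.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A probability distribution on a disjoint union can be sampled in two
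stages: choose a summand, and then choose a point of it. Jacobs'
\emph{hypernormalisation}~\cite{Jacobs2017} records this decomposition.
Write $\mnd D = (\D,\eta,\mu)$ for the monad of finitely supported
probability distributions on $\Set$. Given
$\omega \in \D(A_1 + \dots + A_n)$, let $\omega_i$ be its restriction
to $A_i$, let $\wt{\omega_i}$ be the total weight of $\omega_i$, and,
if this is non-zero, let
$\overline{\omega_i} = \omega_i/\wt{\omega_i}$. The
hypernormalisation of $\omega$ is
\begin{equation}\label{eq:jacobs}
  \sum_{i \,:\, \omega_i \neq 0} \wt{\omega_i} \cdot
  \iota_i(\overline{\omega_i}) \ \in\ \D(\D A_1 + \dots + \D A_n)\ ,
\end{equation}
where the $\iota_i$ are the coproduct injections.

Garner~\cite{Garner} explained this formula using a notion from linear
logic. A monad $\mnd T$ on a symmetric monoidal category
$(\C,\otimes,I)$ is \emph{linear exponential} when the symmetric
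monoidal structure is lifted to the category of algebras
$\C^{\mnd T}$, in such a way that $I$ is initial there and each cospan
$X \cong X \otimes I \to X \otimes Y \leftarrow I \otimes Y \cong Y$ of
algebras is a coproduct. (Such a lifting may equally be recorded as a
symmetric opmonoidal structure on $\mnd T$; see~\cite{Moerdijk}.) If
$\C$ has finite coproducts, then the free algebra functor preserves
them, giving algebra isomorphisms
$\varphi \colon T(\Sigma_i A_i) \to \otimes_i TA_i$ compatible with the
injections. \emph{Abstract hypernormalisation} is the composite
\begin{equation}\label{eq:abstract}
  \N \colon T(\Sigma_i A_i) \xrightarrow{\ \varphi\ } \otimes_i TA_i
  \xrightarrow{\ \otimes_i \eta\ } \otimes_i TTA_i
  \xrightarrow{\ \varphi^{-1}\ } T(\Sigma_i TA_i)\ .
\end{equation}
Our purpose is to give a simpler proof of the central result
of~\cite[\S\S2--4]{Garner}, which says that~\eqref{eq:jacobs} is an
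instance of~\eqref{eq:abstract}. Throughout, $r^\ast$ means $1-r$.

\begin{Thm}[Garner]\label{thm:main}
  \leavevmode
  \begin{enumerate}[(a)]
  \item The functor $A \star B = A + \bigl((0,1) \times A \times
    B\bigr) + B$ is the tensor of a symmetric monoidal structure on
    $\Set$ with unit $\emptyset$. Its associativity and symmetry
    constraints act by
    \begin{equation*}
      \bigl(r,(s,a,b),c\bigr) \mapsto
      \bigl(rs,a,(\tfrac{rs^\ast}{(rs)^\ast},b,c)\bigr)
      \qquad\text{and}\qquad (r,a,b) \mapsto (r^\ast,b,a)\ ;
    \end{equation*}
    on the other summands they, like the unit constraints, are the
    evident identifications.
  \item The monad $\mnd D$ is linear exponential for this structure.
  \item For every $n$, the resulting map~\eqref{eq:abstract} is given
    by~\eqref{eq:jacobs}.
  \end{enumerate}
\end{Thm}

The proof in~\cite{Garner} presents $\mnd D$-algebras by binary
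operations, following~\cite{Stone,Jacobs2010}, and describes their
coproducts by an explicit formula, following~\cite{JWW}. Separately, it
reduces the pentagon and hexagon axioms for $\star$ to the equations of
a symmetric \emph{tricocycloid}~\cite{Street}, and establishes these
for $(0,1)$, both by way of an operad and by manipulating rational
functions. The two constructions must then be compared. The algebra
axioms for the coproduct, and this last comparison, are left to the
reader.

We use none of these steps. The fractions in the theorem appear only
because weights are made to sum to $1$ inside every bracket. If
elements may have any weight, then a point of $A \star B$ is just a
pair $(ra, r^\ast b)$, and associativity is the rebracketing of a
triple. In the same setting, a $\mnd D$-algebra is a module over
$[0,\infty)$, and a coproduct is a direct sum. One equivalence of
categories therefore delivers the monoidal structure, its lifting and
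the universal property together. The only calculation it needs is
equation~\eqref{eq:key} below, which is one instance of the
associativity law for an algebra.

The ingredients have a long history. Embedding a convex space in a cone
is implicit in Stone~\cite{Stone} and explicit in Flood~\cite{Flood};
it is used to avoid computations with coefficients by Keimel and
Plotkin~\cite{KP} and by Affeldt, Garrigue and Saikawa~\cite{AGS}, and
is closely related to the weight modules of Cho~\cite{Cho}. Our
Proposition~\ref{prop:cones} is a form of this known correspondence,
which we prove directly from the monad. That the cone on a join is the
product of the cones is classical in topology. Haderi, Okay and
Stern~\cite[\S2.2]{HOS} construct the coproduct of convex sets as a
quotient of a free algebra; this gives a monoidal structure on
algebras, but does not address the one on bare sets. Our contribution
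is to form the cone on a set \emph{before} it has any convex structure,
and to obtain all of Theorem~\ref{thm:main} by transport from there. We
know of no earlier proof along these lines.

The paper is arranged as follows. Section~\ref{sec:monoidal} proves
part (a) of the theorem, and Section~\ref{sec:linear} proves parts (b)
and (c); together they use only elementary category theory.
Section~\ref{sec:consequences}, which is not needed for the theorem,
recovers the convex tricocycloid and gives brief proofs of the general
properties of~\eqref{eq:abstract} found in~\cite{Garner}: its
equational laws, and the retraction of behaviours onto traces.

\section{The convex monoidal structure}
\label{sec:monoidal}

In this section, we replace $\Set$ by an equivalent category in which
the convex monoidal structure is already visible.

\subsection{Weighted sets}
We begin with the least structure needed to normalise an element.

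\begin{Defn}
  A \emph{weighted set} is a set $X$ with an action $(r,x) \mapsto rx$
  of the multiplicative monoid $[0,\infty)$ and a \emph{weight}
  function $\wt{\,\cdot\,} \colon X \to [0,\infty)$, such that
  $\wt{rx} = r\wt{x}$ and exactly one element, written $0$, has weight
  zero. A \emph{map} of weighted sets preserves action and weight; we
  write $\W$ for the resulting category, and $X_1$ for
  $\{x \in X : \wt x = 1\}$.
\end{Defn}

For example, the finitely supported functions $A \to [0,\infty)$ form a
weighted set $\M A$, the weight of a function being the sum of its
values. We identify $a \in A$ with the point mass $\eta(a)$, and write
$\hat A \subseteq \M A$ for the weighted set consisting of $0$ and all
the multiples $ra$. Thus $(\M A)_1 = \D A$ and $(\hat A)_1 = A$.

\begin{Lemma}\label{lem:extend}
  For weighted sets $X$ and $Y$, each function $f \colon X_1 \to Y_1$
  extends uniquely to a map $X \to Y$. Hence $A \mapsto \hat A$ and
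  $X \mapsto X_1$ form an equivalence $\Set \simeq \W$.
\end{Lemma}
\begin{proof}
  Comparing weights gives $0x = 0 = r0$. Each $x \neq 0$ is uniquely of
  the form $ra$ with $r > 0$ and $a \in X_1$: take $r = \wt x$ and
  $a = \bar x := \wt{x}^{-1}x$. So the extension must be, and can be,
  defined by $0 \mapsto 0$ and $ra \mapsto rf(a)$. Thus
  $X \mapsto X_1$ is fully faithful, and it sends $\hat A$ to $A$.
\end{proof}

\subsection{Transporting the product}
For weighted sets $X$ and $Y$, let $X \oplus Y$ be the set
$X \times Y$ with
\begin{equation*}
  r(x,y) = (rx,ry) \qquad\text{and}\qquad \wt{(x,y)} = \wt x + \wt y\ .
\end{equation*}
This is again a weighted set. The associativity, unit and symmetry
bijections of the cartesian product preserve action and weight, so that
$(\W,\oplus,\{0\})$ is a symmetric monoidal category.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
  The elements of $(\hat A \oplus \hat B)_1$ are the pairs $(a,0)$,
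  $(ra,r^\ast b)$ and $(0,b)$, where $0 < r < 1$. So
  $(\hat A \oplus \hat B)_1 = A \star B$, naturally in $A$ and $B$, and
  Lemma~\ref{lem:extend} gives natural isomorphisms
  \begin{equation}\label{eq:strong}
    \widehat{A \star B} \cong \hat A \oplus \hat B
    \qquad\text{and}\qquad \hat\emptyset = \{0\}\ .
  \end{equation}
  Define the constraints of $\star$ to be the unique functions whose
  extensions correspond under~\eqref{eq:strong} to the constraints of
  $\oplus$. They are natural, invertible and coherent, because those of
  $\oplus$ are so and $A \mapsto \hat A$ is fully faithful.

  To read off the formulae, note that $(r,(s,a,b),c)$ stands for
  $((rs\,a,\, rs^\ast b),\, r^\ast c)$, while $(t,a,(u,b,c))$ stands for
  $(ta,\,(t^\ast u\, b,\, t^\ast u^\ast c))$. Rebracketing therefore
  gives $t = rs$ and $u = rs^\ast/(rs)^\ast$. A triple with a zero
  entry is the same pair or single element in either bracketing, and
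  the symmetry sends $(ra,r^\ast b)$ to $(r^\ast b,ra)$.
\end{proof}

\section{The linear exponential structure}
\label{sec:linear}

In this section, we carry $\mnd D$-algebras across the same
equivalence, and deduce the rest of the theorem.

\subsection{Algebras as cones}
A convex combination is a sum that happens to have weight one, which
suggests the following notion.

\begin{Defn}
  A \emph{cone} is a weighted set with an addition which, together with
  the given action, makes it a module over the semiring $[0,\infty)$,
  and which satisfies $\wt{x+y} = \wt x + \wt y$. A map of weighted
  sets between cones is \emph{linear} if it preserves addition.
\end{Defn}

Under pointwise addition, $\M A$ is the free cone on $A$: a function
$f \colon A \to X_1$ has the unique linear extension
$\sum r_a a \mapsto \sum r_a f(a)$. The monad $\mnd D$ is the
weight-one part of this construction. Indeed, for $f \colon A \to B$,
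the function $\D f$ is the restriction of the linear extension
$\M f \colon \M A \to \M B$; and $\mu_A$ is the restriction of the
linear extension $m \colon \M\D A \to \M A$ of the inclusion
$\D A \subseteq \M A$.

For a cone $X$, we write $e_X \colon \M(X_1) \to X$ for the linear
extension of the identity of $X_1$, and
$\alpha_X \colon \D(X_1) \to X_1$ for its restriction.

\begin{Prop}\label{prop:cones}
  \leavevmode
  \begin{enumerate}[(i)]
  \item For a weighted set $X$, forming $\alpha_X$ gives a bijection
    from cone structures on $X$ to $\mnd D$-algebra structures on $X_1$.
  \item A map of weighted sets $g \colon X \to Y$ between cones is
    linear if and only if its restriction $f \colon X_1 \to Y_1$ is an
    algebra homomorphism.
  \end{enumerate}
\end{Prop}
\begin{proof}
  (i) Let $A = X_1$. If $X$ is a cone, then $\alpha_X \eta = 1$.
  Moreover $\alpha_X \circ \mu = \alpha_X \circ \D\alpha_X$, since the
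  linear maps $e_X \circ m$ and $e_X \circ \M\alpha_X$ both send a
  generator $\omega \in \D A$ to $\alpha_X(\omega)$.

  Conversely, let $\alpha \colon \D A \to A$ be an algebra. Using
  Lemma~\ref{lem:extend}, identify $X$ with $\hat A \subseteq \M A$, and
  extend $\alpha$ to a map of weighted sets $e \colon \M A \to \hat A$.
  By the unit law, $e$ fixes $\hat A$ pointwise. We claim that, with
  both sums formed in $\M A$,
  \begin{equation}\label{eq:key}
    e(u+v) = e\bigl(e(u) + e(v)\bigr)\ .
  \end{equation}
  If $u$ or $v$ is zero, this holds because $ee = e$. Otherwise, rescale
  so that $\wt u + \wt v = 1$, and let
  $\Omega = \wt u\,\eta(\bar u) + \wt v\,\eta(\bar v) \in \D\D A$. Then
  $\mu(\Omega) = u+v$ and $\D\alpha(\Omega) = e(u) + e(v)$,
  so~\eqref{eq:key} is the associativity law of $\alpha$ at $\Omega$.

  Thus $e(u+v)$ depends only on $e(u)$ and $e(v)$, and there is exactly
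  one addition on $X$ which the surjection $e$ preserves. It inherits
  the cone axioms from $\M A$. For this addition $e = e_X$, and so
  $\alpha = \alpha_X$. Any other cone structure inducing $\alpha$ has
  $e_X = e$ by Lemma~\ref{lem:extend}, and so coincides with this one.

  (ii) By Lemma~\ref{lem:extend}, $f$ is a homomorphism just when
  $g \circ e_X = e_Y \circ \M f$. If $g$ is linear, both sides are
  linear and agree on generators. Conversely, the equation makes
  $g \circ e_X$ linear; as $e_X$ is a linear surjection, $g$ is linear.
\end{proof}

\subsection{Coproducts as direct sums}
The linear exponential structure now comes from the usual direct sum of
modules.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
  For cones $X$ and $Y$, componentwise addition makes $X \oplus Y$ a
  cone. The constraints of $\oplus$ are then linear, and so is
  $f \oplus g$ for linear $f$ and $g$. The cone $\{0\}$ is initial, and
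  $x \mapsto (x,0)$ and $y \mapsto (0,y)$ exhibit $X \oplus Y$ as a
  coproduct of cones. Indeed, as $(x,y) = (x,0) + (0,y)$, the only
  possible copairing of $f \colon X \to Z$ and $g \colon Y \to Z$ is
  $(x,y) \mapsto f(x) + g(y)$; and this preserves action, addition and
  weight.

  Now let $A$ and $B$ be $\mnd D$-algebras. By
  Proposition~\ref{prop:cones}(i), $\hat A$ and $\hat B$ are cones;
  hence so is $\hat A \oplus \hat B$; hence $A \star B$ is an algebra.
  Likewise $\emptyset$ is an algebra. By
  Proposition~\ref{prop:cones}(ii), the isomorphisms~\eqref{eq:strong}
  are linear, and so the constraints of $\star$, and the tensors of
  homomorphisms, are homomorphisms. Thus $(\star,\emptyset)$ lifts to
  $\Set^{\mnd D}$. Finally, Lemma~\ref{lem:extend} and
  Proposition~\ref{prop:cones} make $A \mapsto \hat A$ an equivalence
  from $\Set^{\mnd D}$ to the category of cones and linear maps. It is
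  strong monoidal by construction, so the lifted structure is given by
  finite coproducts, as it is for cones.
\end{proof}

\subsection{Recovering hypernormalisation}
It remains to follow a distribution through~\eqref{eq:abstract}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
  By our description of $\mu$, the cone $\M A$ corresponds to the free
  algebra $\D A$. So we may identify the algebra
  $\D A_1 \star \dots \star \D A_n$, in any bracketing, with
  $(\oplus_i \M A_i)_1$. Restricting a function to each summand is a
  linear isomorphism $\M(\Sigma_i A_i) \to \oplus_i \M A_i$ compatible
  with the injections, and so its weight-one part is $\varphi$. Thus
  $\varphi(\omega) = (\omega_1,\dots,\omega_n)$. The second map
  of~\eqref{eq:abstract} acts on each entry by the extension
  $\M A_i \to \M\D A_i$ of $\eta_{\D A_i}$ from Lemma~\ref{lem:extend},
  which sends $0$ to $0$ and a non-zero $\omega_i$ to
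  $\wt{\omega_i}\,\eta(\overline{\omega_i})$. Lastly, $\varphi^{-1}$
  joins these entries into one function on $\Sigma_i \D A_i$, which
  is~\eqref{eq:jacobs}.
\end{proof}

\section{Consequences}
\label{sec:consequences}

The proof of Theorem~\ref{thm:main} is complete. In this final section,
we collect the results of~\cite{Garner} that surround it.

\subsection{The convex tricocycloid}
Let $v(r,s) = (rs,\, rs^\ast/(rs)^\ast)$ and $\gamma(r) = r^\ast$, and
let $\sigma$ exchange two coordinates. In an $n$-fold $\star$-tensor of
singletons, the elements with no zero entry form a copy of
$(0,1)^{n-1}$, on listing the coefficients in the order they are
written. On these elements the associativity and symmetry constraints
are $v$ and $\gamma$, so that $v$ is invertible and $\gamma^2 = 1$;
while the pentagon and hexagon read
\begin{equation*}
  (v \times 1)(1 \times \sigma)(v \times 1) =
  (1 \times v)(v \times 1)(1 \times v)\ , \qquad
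  (1 \times \gamma)v(1 \times \gamma) = v(\gamma \times 1)v\ .
\end{equation*}
These are the axioms of a symmetric tricocycloid, which are verified by
calculation in~\cite[\S4.2]{Garner}.

\subsection{Equational laws}
Let $\mnd T$ be any linear exponential monad on a symmetric monoidal
category $(\C,\otimes,I)$ with finite coproducts. Write $j_i$ for the
injections of a coproduct of algebras, so that
$\varphi \circ T\iota_i = j_i$. For finite families of objects $A_i$
and of algebras $(X_i,\alpha_i)$, put
\begin{equation*}
  d = \varphi^{-1} \circ \otimes_i \eta \colon
  \otimes_i A_i \to T(\Sigma_i A_i)\ , \qquad
  q = \otimes_i \alpha_i \circ \varphi \colon
  T(\Sigma_i X_i) \to \otimes_i X_i\ .
\end{equation*}
Then $\varphi$ and $d$ are natural in maps of $\C$, and $q$ is a
homomorphism; moreover $qd = 1$ and $\N = d\varphi$. The following laws
and their proofs are those of~\cite[\S3.2]{Garner}, condensed by this
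notation.

\begin{Prop}
  The maps~\eqref{eq:abstract} satisfy:
  \begin{enumerate}[(1)]
  \item $\mu \circ T\langle T\iota_i\rangle_i \circ \N = 1$, where
    $\langle\,\cdot\,\rangle_i$ denotes copairing;
  \item $\N \circ \N = T(\Sigma_i \eta_{TA_i}) \circ \N$;
  \item $\N \circ T(\Sigma_i f_i) = T(\Sigma_i Tf_i) \circ \N$ for all
    $f_i \colon A_i \to B_i$;
  \item $T(\Sigma_i !) \circ \N = T(\Sigma_i !)$, if $\C$ has a terminal
    object $1$ and $T1 \cong 1$;
  \item $\N \circ T\iota_i = \eta \circ \iota_i$, if $I$ is initial in
    $\C$.
  \end{enumerate}
\end{Prop}
\begin{proof}
  For (1), the homomorphisms
  $\varphi \circ \mu \circ T\langle T\iota_i\rangle_i$ and $q$ out of
  $T(\Sigma_i TA_i)$ agree, as both restrict to $j_i \circ \mu$ on
  $TTA_i$; and $q\N = \varphi$. For (2), we have
  $\N d = d \circ \otimes_i \eta = T(\Sigma_i \eta) \circ d$, and we
  precompose with $\varphi$. Law (3) is naturality of $d$ and
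  $\varphi$; its version for Kleisli maps follows on postcomposing with
  $T(\Sigma_i \mu)$. For (4), both sides become maps
  $(\otimes_i k_i) \circ \varphi$ on postcomposing with $\varphi$, and
  there is only one $k_i \colon TA_i \to T1$. For (5), $j_i$ is built
  from unit constraints and maps out of $I$, so is natural in all maps
  of $\C$; hence $\N \circ T\iota_i = \varphi^{-1} \circ j_i \circ \eta
  = T\iota_i \circ \eta = \eta \circ \iota_i$.
\end{proof}

\subsection{Behaviours and traces}
Keeping the same $\mnd T$, fix a finite alphabet $A$, and write
$A \cdot S$ for the $A$-fold coproduct of $S$ in $\C$. A
\emph{generative system} is a coalgebra $c \colon S \to T(A \cdot S)$.
Suppose there is a final such system $(\Beh,\beta)$, and a final
coalgebra $\tau \colon \Tr \to \Tr^{\otimes A}$ for the endofunctor
$X \mapsto X^{\otimes A}$ of $\C^{\mnd T}$. The \emph{trace map} of
$(S,c)$ is $h\eta$, where $h \colon TS \to \Tr$ is the unique
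homomorphism with
\begin{equation}\label{eq:trace}
  \tau \circ h = h^{\otimes A} \circ \varphi \circ \mu \circ Tc\ .
\end{equation}
As in~\cite[\S7.3]{Garner}, let $\reflect \colon \Beh \to \Tr$ be the
trace map of $(\Beh,\beta)$, and let $\reify \colon \Tr \to \Beh$ be
the unique map of systems out of $(\Tr,d\tau)$.

The proof of the next result in~\cite{Garner} appeals to a theorem that
recovers the opmonoidal structure from $\varphi$. We can avoid this by
characterising traces as unique solutions of an equation, in the manner
of Rot, Jacobs and Levy~\cite{RJL}.

\begin{Prop}
  We have $\reflect \circ \reify = 1$.
\end{Prop}
\begin{proof}
  Homomorphisms $h \colon TS \to \Tr$ correspond to maps
  $t = h\eta \colon S \to \Tr$, via $h = \alpha \circ Tt$, where
  $\alpha$ is the algebra structure of $\Tr$. Both sides
  of~\eqref{eq:trace} are homomorphisms, so it suffices to compare them
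  after precomposing with $\eta$. The trace map is therefore the unique
  $t$ with
  \begin{equation*}
    \tau \circ t = q \circ T(A \cdot t) \circ c\ .
  \end{equation*}
  For the system $(\Tr,d\tau)$, the identity is a solution, as $qd = 1$.
  So too is $\reflect \circ \reify$, since $\reflect$ is a solution for
  $(\Beh,\beta)$ and
  $\beta \circ \reify = T(A \cdot \reify) \circ d\tau$.
\end{proof}

\subsection{Concluding remarks}
Sections~\ref{sec:monoidal} and~\ref{sec:linear} use very little about
$[0,\infty)$. They apply to any commutative semiring whose non-zero
elements form a multiplicative group and are closed under addition,
once $(0,1)$ is replaced by the set of pairs $(r,r^\ast)$ of non-zero
scalars with sum $1$. The Boolean semiring gives the non-empty finite
powerset monad, with $A \star B = A + (A \times B) + B$. The strictly
positive continuous functions on a non-empty space, together with zero,
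give the partition-of-unity example of~\cite[\S6.1]{Garner}. The
remaining examples of~\cite{Garner}, which involve continuous
measures, sheaves and decision trees, lie outside
Theorem~\ref{thm:main}, and we have not treated them here.

\end{document}
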